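# Anomalous Hall effect near half quantization in disordered two dimensional paramagnetic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the anomalous Hall conductivity of a Rashba quantum well in the regime where the Berry phase predicts half a conductance quantum. The exchange field, the distance of the Fermi level from the band crossing and the level broadening are all small compared with the spin orbit energy. Their ratios are arbitrary, as are the strength and range of the impurities. We show that every diagram with crossed impurity lines vanishes in this limit, and we sum the remaining diagrams in closed form. The result describes the half quantized plateau, its edges and its destruction by disorder. We extend it to finite temperatures and to magnetic fields which split the Dirac cone into Landau levels.

## I. INTRODUCTION

A magnetized conductor with spin orbit coupling develops a transverse voltage which is not due to the Lorentz force. This anomalous Hall effect (AHE) has an intrinsic part, given by the Berry curvature of the bands, and extrinsic parts due to skew scattering and side jump [1].

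Culcer, MacDonald and Niu [2] evaluated the intrinsic part for a Rashba quantum well in the exchange field $h$ of paramagnetic ions. The field opens a gap $2|h|$ in the Dirac cone at $k=0$. When the Fermi level lies in this gap and $h$ is small compared with the spin orbit energy $E_0$, they found $|\sigma_{xy}|$ close to half of $e^2/2\pi\hbar$. Disorder entered their theory through the requirement $\hbar/\tau<|h|$.

Scattering was later found to matter even for long $\tau$. For white noise disorder the ladder diagrams cancel the intrinsic term when both subbands are occupied [3,4]. Stronger impurities add skew scattering, including a hybrid term independent of their strength [5]. Ado *et al.* [6] showed that diagrams with crossed impurity lines are of the same order as the ladder, and obtained the complete weak disorder result for white noise. Crossed diagrams remain under study in other models [7].

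These analytic results require $\hbar/\tau$ to be small compared with the distance from the Fermi level to the gap edges. They have jumps and logarithmic singularities at the edges, where Ref. [6] notes that its approximations fail. Larger broadening has been treated with a phenomenological lifetime [8], or numerically in the self consistent T matrix approximation [9,10]. The latter omits crossed diagrams, and Ref. [10] warns that it may fail near the edges. To our knowledge there has been no controlled theory for $|h|\tau\sim\hbar$.

We give such a theory for $|h|\ll E_0$. With $\hbar=1$ and conductivities in units of $e^2/2\pi\hbar$, the result is

$$
\sigma_{xy}=-\frac{\theta_++\theta_-}{2\pi}-(1-x)^2\,\frac{h(\theta_+-\theta_-)}{2\pi\mu}
-\frac h\Gamma\Big[c+\frac{x^2}{\pi}\sin\Delta\;{\rm Im}\big(e^{i\Delta}L\big)\Big],\tag{1}
$$

$$
\theta_\pm=\arctan\frac{h\pm\mu}{\Gamma},\qquad L=\ln\frac{h^2-(\mu+i\Gamma)^2}{E_0^2},\qquad x=\frac{\Gamma l}{\alpha}.\tag{2}
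$$

Here $\mu$ is the Fermi energy measured from the Dirac point, $\Gamma$ is the broadening at that point and $\alpha$ is the velocity of the cone. The length $l$ is the transport mean free path on the large Fermi circle. The real constants $\Delta$ and $c$ are fixed by the phase shifts of a single impurity.

The corrections to Eq. (1) are of order $\varepsilon=\Gamma/E_0$, up to logarithms. We establish this diagram by diagram, to all orders in the impurity expansion. As usual in the theory of disordered metals, we do not prove convergence of the expansion, and we assume dephasing on a scale shorter than the localization length.

Section II sets out the model and its symmetries. In Sec. III we bound the crossed diagrams, and in Sec. IV we derive Eq. (1). Sections V and VI treat wurtzite wells and other systems. The last section adds a magnetic field.

## II. SYMMETRY CONSIDERATIONS

After a global spin rotation about $z$, the Hamiltonian of Ref. [2], with a general scalar dispersion, reads

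$$
H(\mathbf k)=\xi(k)+\alpha f(k)\,\boldsymbol\sigma\cdot\mathbf k+h\sigma_z .\tag{3}
$$

We take $\xi$ and $f>0$ to be smooth functions of $k^2$, with $\xi(0)=0$, $f(0)=1$ and $\alpha>0$. Both bands grow as $k^2$ at large $k$. As in Ref. [2], the exchange field is uniform.

At $h=0$ we assume that the zero energy states consist of the Dirac point and one circle $k=k_0$ in the lower band, which we call the outer circle. On it the velocity is $v>0$, the density of states is $\nu=k_0/2\pi v$, and the spinor at angle $\phi$ is $|\phi\rangle=(e^{-i\phi/2},-e^{i\phi/2})/\sqrt2$. We define $E_0=vk_0$.

The impurities are placed independently with density $n$. Their potential $u$ is spin independent, smooth, circularly symmetric and of finite range. The Kubo-Bastin formula [11], with the Fermi sea contour turned parallel to the imaginary axis, is

$$
\sigma_{xy}=\big\langle{\rm Tr}\,v_x\mathcal G^Rv_y\mathcal G^A\big\rangle+2\,{\rm Im}\!\int_0^\infty\! dy\,K(y),\qquad
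K=\big\langle{\rm Tr}\,v_x\mathcal G^2v_y\mathcal G\big\rangle_{E_F+iy},\tag{4}
$$

where $\mathcal G$ is the exact resolvent and traces are per unit area.

Reflection of $y$, combined with conjugation by $\sigma_x$, reverses both $h$ and $v_y$. Hence **each diagram for $\sigma_{xy}$ is separately odd in $h$**. Rotational invariance gives $\sigma_{xy}=-\sigma_{yx}$.

Symmetry also constrains the T matrix $t^0(\mathbf k,\mathbf k')$ of one impurity at zero energy and $h=0$, which we assume finite. On the outer circle,

$$
\langle\phi|t^0|\phi'\rangle=\sum_jt_je^{ij(\phi-\phi')},\qquad S_j=1-2\pi i\nu t_j=e^{2i\delta_j},\tag{5}
$$

where $j$ is a half integer and $\delta_{-j}=\delta_j$. The phase shifts are real because the density of states of the cone vanishes at zero energy. We write $\Delta_j=\delta_j-\delta_{j+1}$ and $\Delta=\Delta_{1/2}$.

By rotation and reflection symmetry, $t^0(0,0)$ is a multiple of the identity and $t^0(0,\mathbf k)=a+a'\boldsymbol\sigma\cdot\mathbf k$. Time reversal gives the same expression for $t^0(\mathbf k,0)$. A single amplitude $\kappa$, assumed nonzero, therefore connects the Dirac point to the outer circle:

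$$
t^0(0,\mathbf k)|\phi\rangle=\kappa|\phi\rangle,\qquad \langle\phi|t^0(\mathbf k,0)=\kappa\langle\phi| .\tag{6}
$$

Now use the optical theorem $t^0-t^{0\dagger}=-2\pi i\,t^0\delta(H)t^{0\dagger}$. Since $|\phi\rangle\langle\phi|$ averages to $1/2$, its $(0,0)$ element gives ${\rm Im}\,t^0(0,0)=-\pi\nu|\kappa|^2/2$. Its $(0,\mathbf k)$ element gives $\kappa S_{1/2}^*=\kappa^*$, which is Watson's theorem [12]. Thus

$$
z\equiv\mu+i\Gamma=E_F-nt^0(0,0),\qquad \Gamma=\tfrac12\pi\nu n|\kappa|^2,\qquad \kappa^2=|\kappa|^2S_{1/2}.\tag{7}
$$

The limit we consider is $n\to0$ at fixed $h/\Gamma$ and $\mu/\Gamma$.

## III. GENERAL TREATMENT OF IMPURITY DIAGRAMS

We expand about the self consistent functions

$$
G(\mathbf k)=[E-H(\mathbf k)-nt(\mathbf k,\mathbf k)]^{-1},\qquad t=u+uGt .\tag{8}
$$

At the Fermi level, iteration gives $t=t^0+O(\varepsilon\ln\varepsilon)$.

A diagram is a closed loop of lines $G$ passing through $V$ impurities and $s$ external vertices. Here $s=2$ for the first term of Eq. (4), and $s=3$ for $K$, where we count the point between the two factors of $\mathcal G^2$. Each impurity carries a factor $n$ and is visited at least twice, and each visit gives a factor $t$. No line begins and ends on the same impurity.

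Merging all visits to an impurity into one vertex gives a connected graph in which every degree is even and momentum is conserved at every vertex. The diagram is *crossed* if some line lies on two different cycles of this graph, and *noncrossing* otherwise.

In estimates we set $k_0=v=1$ and $\eta=\varepsilon+y$, with $y=0$ for $s=2$. The sign $\lesssim$ means an inequality up to a constant and a power of $|\ln\varepsilon|$, which may depend on the diagram. Regions with $y$ of order one or larger, or with all momenta large, contain no singular line and contribute $O(h)$. Since $t(\mathbf k,\mathbf k')$ falls rapidly with $|\mathbf k-\mathbf k'|$, we may restrict all momenta to a bounded region. There

$$
\|G\|\lesssim F=F_o+F_D,\qquad F_o=\frac{\chi_o(k)}{\eta+|k-1|},\qquad F_D=\frac{\chi_D(k)}{\eta+k},\tag{9}
$$

where the smooth cutoff $\chi_o$ is supported in $|k-1|<0.1$ and $\chi_D$ covers the rest. Clearly $F\lesssim1/\eta$ and $\int F\lesssim1$. We need three further estimates.

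**First**, consider $r\ge2$ Green functions with the same momentum and the same complex energy, separated by smooth matrices. Then

$$
\Big\|\int d^2k\;G\cdots G\Big\|\lesssim\eta^{2-r}.\tag{10}
$$

Near the outer circle the poles coincide, and $r-1$ radial integrations by parts reduce them to a simple pole. Near the origin the integral is bounded by $\int d^2k\,(\eta+k)^{-r}$.

**Second**, differentiation with respect to $h$ costs only logarithms:

$$
\|\partial_ht\|\lesssim1,\qquad\int d^2k\,\|\partial_hG\|\lesssim1 .\tag{11}
$$

To see this, write $\partial_hG=G\sigma_zG+nG(\partial_ht)G$ and $\partial_ht=t(\partial_hG)t$. On the outer circle the spin lies almost in the plane, so the expectation value of $\sigma_z$ is $O(h)$. The double pole of $G\sigma_zG$ therefore has a coefficient $O(\varepsilon)$, and $\|G\sigma_zG\|\lesssim F_o+F_D^2$. This has integral $\lesssim1$. By Eq. (10), the second term of $\partial_hG$ changes $\partial_ht$ by a relative amount $\lesssim\varepsilon$. Its norm is then $\lesssim\varepsilon F^2\lesssim F$, and Eq. (11) follows.

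**Third**, uniformly in $\mathbf q$,

$$
\int d^2k_1\,d^2k_2\,F(\mathbf k_1)F(\mathbf k_2)F(\mathbf q-\mathbf k_1-\mathbf k_2)\lesssim1 .\tag{12}
$$

The Bessel bound $|J_{0,1}(s)|\le s^{-1/2}$ and one integration by parts show that the Fourier transforms of $F_o$ and $F_D$ are $\lesssim(1+R)^{-1/2}(1+\eta R)^{-1}$. Their fourth powers have integrals $\lesssim1$, so $\|F*F\|_2\lesssim1$. Since also $\|F_D\|_2\lesssim1$, the Cauchy-Schwarz inequality bounds every term of Eq. (12) containing $F_D$.

The remaining term is proportional to $\int\hat F_o^3J_0(qR)R\,dR$, which is $\lesssim1$ for $q\ge1/2$. For $q<1/2$, the length $p=|\mathbf k_1+\mathbf k_2|$ must lie between $0.4$ and $1.6$. The convolution of two circles of radii $k_1$ and $k_2$ has the density

$$
\pi^{-2}\big[\big((k_1+k_2)^2-p^2\big)\big(p^2-(k_1-k_2)^2\big)\big]^{-1/2},
$$

which is bounded in this range. The three remaining integrals are each $\lesssim1$, which proves Eq. (12).

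Gains from overlapping loops, such as Eq. (12), are familiar from the theory of Fermi liquids and of the quantum Lorentz gas [13]. They give the usual factor $\varepsilon$ relative to the Drude conductivity, which is not enough for the AHE. We now show that this gain and the one in Eq. (11) can always be collected together.

A crossed graph contains two vertices joined by three paths with no line in common. Since all degrees are even, every cut of the graph contains an even number of lines. Every cut separating these two vertices thus contains at least four.

Differentiate the diagram $D$ with respect to $h$. If the derivative falls on a line, remove that line from the graph and use its momentum as a loop variable. The graph remains connected, and every cut separating the two vertices retains at least three lines.

Choose a spanning tree of the remaining graph, so that the lines outside the tree carry independent momenta. Take any tree line on the path between the two vertices. Deleting it from the tree defines a cut which contains at least two more lines, both outside the tree. Its momentum is therefore $\pm\mathbf k_1\pm\mathbf k_2+\mathbf q$, where $\mathbf k_1,\mathbf k_2$ are the momenta of those two lines and $\mathbf q$ does not depend on them.

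We apply Eq. (12) to these three lines and Eq. (11) to the differentiated factor. The other loop momenta are integrated using $\int F\lesssim1$, and the other $V+s-2$ tree lines are bounded by $1/\eta$. This gives

$$
|\partial_hD|\lesssim\varepsilon^V\eta^{-(V+s-2)} .\tag{13}
$$

For $s=2$ the right hand side is one. For $s=3$ its integral over $y$ is $\lesssim1$. Since $D$ vanishes at $h=0$ and $h=O(\varepsilon)$, **every crossed diagram contributes $\lesssim\varepsilon$ to $\sigma_{xy}$**.

It remains to classify the noncrossing diagrams. Each of their $C$ cycles carries its own momentum and has at least two lines. Each impurity lies on at least two cycles, so $C\ge V+1$.

A diagram for $K$ has $V+2+C$ lines, and Eq. (10) bounds it by $\varepsilon^V\eta^{C-V-2}\lesssim\varepsilon^V/\eta$. After integration over $y$, only $V=0$ survives.

For $s=2$, the cycles form a tree in which each end cycle must contain an external vertex. The tree is then a chain, and these diagrams are the ladder.

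## IV. EVALUATION OF THE HALL CONDUCTIVITY

### Fermi sea

In the diagram with $V=0$, momenta away from the origin contribute $O(h)$. Near the origin we may use $v_i=\alpha\sigma_i$ and

$$
G=\frac{z+h\sigma_z+\alpha\boldsymbol\sigma\cdot\mathbf k}{z^2-h^2-\alpha^2k^2},\tag{14}
$$

with $z\to z+iy$. The corrections have relative size $\lesssim\eta+k$ and change $\sigma_{xy}$ by $\lesssim\varepsilon$. With $w=h^2-z^2$ and $G^2=-\partial_zG$,

$$
K=-i\alpha^2\!\int\!\frac{d^2k}{(2\pi)^2}\big[(G^2)_{\uparrow\uparrow}G_{\downarrow\downarrow}-(G^2)_{\downarrow\downarrow}G_{\uparrow\uparrow}\big]
=-i\alpha^2\!\int\!\frac{d^2k}{(2\pi)^2}\frac{2h}{(w+\alpha^2k^2)^2}=-\frac{ih}{2\pi w}.\tag{15}
$$

Writing $2h/w=(h+z)^{-1}+(h-z)^{-1}$ and integrating over $y$ gives $-(\theta_++\theta_-)/2\pi$, the first term of Eq. (1).

### Outer circle

With $v_\pm=v_x\pm iv_y$, the ladder is

$$
J(\mathbf k)=v_++n\!\int_{\mathbf k'}t(\mathbf k,\mathbf k')\,(GJG^\dagger)(\mathbf k')\,t(\mathbf k,\mathbf k')^\dagger,\qquad
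\Pi=\int_{\mathbf k}{\rm Tr}\,v_-GJG^\dagger .\tag{16}
$$

It contributes $\frac12{\rm Im}\,\Pi$ to $\sigma_{xy}$.

We divide each rung $G\cdots G^\dagger$ smoothly into a Dirac part, supported in $k<k_0/2$, and an outer part. An outer rung is of order $1/\varepsilon$ and a Dirac rung is $\lesssim1$. Ladders with two or more Dirac rungs are therefore $\lesssim\varepsilon$.

Consider first the ladders with no Dirac rung. For smooth $X$ and $Y$, an outer rung gives

$$
\int_{\mathbf k}{\rm Tr}\,YGXG^\dagger=2\pi\nu\tau\int\frac{d\phi}{2\pi}\langle\phi|Y|\phi\rangle\langle\phi|X|\phi\rangle+O(1),\tag{17}
$$

where $1/\tau=-2n\,{\rm Im}\langle\phi|t|\phi\rangle$. In this subsection $|\phi\rangle$, $t_j$ and $S_j$ refer to the actual Fermi circle and the self consistent $t$.

The $O(1)$ terms include the side jump. They depend smoothly on $h$ and $t$, and their Hall part vanishes at $h=0$. By Eq. (11) they contribute $\lesssim\varepsilon$.

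Setting $\tau\langle\phi|J|\phi\rangle=\Lambda e^{i\phi}$ in the leading term, we find

$$
\frac v\Lambda=\frac1\tau-2\pi\nu n\sum_jt_{j+1}t_j^*,\qquad \Pi=k_0\Lambda .\tag{18}
$$

To leading order $1/\tau=2\pi\nu n\sum_j|t_j|^2$, so the ladder converges and $\Lambda$ equals the mean free path $l$. The imaginary part of Eq. (18) gives the skew scattering conductivity. Using $2\pi\nu v=k_0$,

$$
\frac1l=\frac{4n}{k_0}\sum_{j>0}\sin^2\Delta_j,\qquad
\sigma^{\rm sk}_{xy}=\frac{nl^2}{2}\,{\rm Im}\sum_jS_{j+1}S_j^* .\tag{19}
$$

Reflection symmetry gives $S_{-j}(h)=S_j(-h)$. For $j>0$ we therefore write $S_{\pm j}=e^{2i(\tilde\delta_j\pm o_j)}$, where $o_j$ is odd in $h$ and $|\tilde\delta_j-\delta_j|\lesssim\varepsilon$. The sum in Eq. (19) is real when all $o_j$ vanish. To first order in $o_j$, with $\Delta_{-1/2}=0$,

$$
{\rm Im}\sum_jS_{j+1}S_j^*=4\,{\rm Re}\sum_{j>0}o_j\big(e^{-2i\Delta_{j-1}}-e^{2i\Delta_j}\big).\tag{20}
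$$

To find $o_j$ we use the exact relation $t(h)-t(-h)=t(h)[G(h)-G(-h)]t(-h)$. Near the origin the bracket is $-2h\sigma_z/(w+\alpha^2k^2)$, whose integral is $2h\sigma_z(L+{\rm const})/4\pi\alpha^2$. Corrections of relative order $k$, momenta away from the origin and the change of $|\phi\rangle$ are all insensitive to $z$. They add $h$ times a constant, with an error $\lesssim\varepsilon^2$.

By Eq. (6), the term in $L$ enters through $\kappa^2\langle\phi|\sigma_z|\phi'\rangle$, which contains only $j=\pm1/2$. It changes $t_{\pm1/2}$ by $\pm\kappa^2hL/8\pi\alpha^2$. With Eq. (7),

$$
o_j=h\beta_j-\delta_{j,1/2}\,\frac{\Gamma hL}{4\pi\alpha^2n}.\tag{21}
$$

The same calculation applies to one impurity in a clean system at zero energy. There $z=0$, $L$ is real and $|S_j|=1$, while $\Gamma/n$ keeps the value given by Eq. (7). Hence the constants $\beta_j$ are real, and Eq. (21) defines them through the splitting of the phase shifts of a single impurity by the exchange field.

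Inserting Eq. (21) into Eqs. (19) and (20), and using $1-e^{2i\Delta}=-2ie^{i\Delta}\sin\Delta$, gives the last term of Eq. (1) with

$$
c=4n\Gamma l^2\sum_{j>0}(\beta_{j+1}-\beta_j)\sin^2\Delta_j .\tag{22}
$$

### One Dirac rung

These ladders consist of a Dirac rung between two vertices dressed by outer rungs. The part of the rung odd in $h$ is $O(h/(\varepsilon+k)^3)$. With an error $\lesssim\varepsilon$, the vertices may therefore be evaluated at $k=h=0$.

Since $|\phi\rangle\langle\phi|=(1-\boldsymbol\sigma\cdot\hat{\mathbf k})/2$, Eqs. (6), (7) and (16) give, for either vertex,

$$
J_i(0)=\alpha\sigma_i+2\pi\nu n|\kappa|^2\,l\int\frac{d\phi}{2\pi}\,\hat k_i\,|\phi\rangle\langle\phi|=(\alpha-\Gamma l)\,\sigma_i .\tag{23}
$$

The current on the outer circle is spin polarized, and scattering into the cone opposes the direct action of the electric field. The contribution to the conductivity is

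$$
(\alpha-\Gamma l)^2\!\int\!\frac{d^2k}{(2\pi)^2}\frac{-4h\Gamma}{|w+\alpha^2k^2|^2}=-(1-x)^2\,\frac{h\Gamma}{\pi}\,\frac{\arg w}{{\rm Im}\,w}.\tag{24}
$$

As ${\rm Im}\,w=-2\mu\Gamma$ and $\arg w=\theta_--\theta_+$, this is the second term of Eq. (1), which completes the derivation.

The integrals (15) and (24) are those of an isolated cone with a constant lifetime [8,14]. Equation (1) shows that such a model misses both the factor $(1-x)^2$ and the whole last term, neither of which is small.

## V. WURTZITE STRUCTURES AT FINITE TEMPERATURES

For the $\Gamma_7$ band of wurtzite, $\xi=k^2/2m$ and $f=1$, so that $k_0=2m\alpha$, $v=\alpha$, $\pi\nu=m$ and $E_0=2m\alpha^2$. We take impurities of range much smaller than $1/k_0$. The only phase shift is then $\delta=\delta_{\pm1/2}$, and $t^0=\kappa=-(2/m)e^{i\delta}\sin\delta$.

Equations (7) and (19) give $\Gamma=2n\sin^2\delta/m$ and $l=\alpha/\Gamma$. Thus $x=1$ at every impurity strength, and the second term of Eq. (1) vanishes. For white noise this is the known cancellation of the Rashba vertex [3].

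To leading order the determinant of $G^{-1}$ is $(\xi-E_0-i0)(\xi+w/E_0)$. The $\sigma_z$ component of $\int_{\mathbf k}G$ is then $g_z=mh(L+i\pi)/2\pi E_0$. For a single impurity $o_{1/2}={\rm Im}(t^0g_z)$, so $\beta_{1/2}=-\sin\delta\cos\delta/E_0$ and $c=\sin\delta\cos\delta$.

At temperature $T=O(\Gamma)$, with $k_B=1$, we average over the derivative of the Fermi function. This replaces $\ln(\Gamma\pm i\mu+ia)$ by $\ln2\pi T+\psi\big(\tfrac12+(\Gamma\pm i\mu+ia)/2\pi T\big)$, where $\psi$ is the digamma function. We obtain

$$
\sigma_{xy}=\frac{{\rm Im}(\ell_+-\ell_-)}{2\pi}-\frac{h\sin\delta}{\pi\Gamma}\,{\rm Im}\big[e^{i\delta}(\ell_++\ell_-+i\pi)\big],\tag{25}
$$

$$
\ell_\pm=\ln\frac{2\pi T}{E_0}+\psi\Big(\frac12+\frac{\Gamma\mp i(h\pm\mu)}{2\pi T}\Big).
$$

Three known limits follow at $T=0$ and small $\Gamma$:

- For Gaussian disorder, where the second term is absent, $|\sigma_{xy}|$ is $1/2$ inside the gap and zero outside. This is the limit $h,\mu\ll E_0$ of Ref. [6].
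- For $\mu>|h|$, the term of order $\delta/\Gamma$ cancels, as found in Ref. [4].
- The leading term for $\mu>|h|$ has magnitude $(m|h|/2\pi n)\ln[E_0^2/(\mu^2-h^2)]$, which is the hybrid skew scattering of Ref. [5].

Equation (25) joins these limits smoothly across the gap edges.

At the center of the gap and $T=0$ it becomes

$$
-\sigma_{xy}=\frac1\pi\arctan\frac h\Gamma+\frac h\Gamma\Big[\sin\delta\cos\delta-\frac{\sin^2\delta}{\pi}\ln\frac{E_0^2}{h^2+\Gamma^2}\Big].\tag{26}
$$

Take $h>0$ and weak scatterers, $|\delta\ln\varepsilon|\ll1$. Half quantization then holds in the window $1\ll h/\Gamma\ll1/|\delta|$, so a sample can be too clean as well as too dirty. For repulsive impurities ($\delta<0$), the largest value of $-\sigma_{xy}$ is $\frac12-2\sqrt{|\delta|/\pi}$, reached at $h/\Gamma=(\pi|\delta|)^{-1/2}$. For resonant impurities, $\delta=\pi/2$, the logarithm dominates and reverses the sign of the effect.

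The CdSe valence band parameters of Ref. [2] are $\alpha=23$ meV nm, $m=0.9m_0$ and $h=1.38$ meV. They give $E_0\approx12.5$ meV and $h/E_0\approx0.11$. At the threshold $h=1/\tau=2\Gamma$ adopted there, Eq. (26) gives $|\sigma_{xy}|=0.35$ for weak scatterers, whereas a constant lifetime would give $0.48$. Reaching $0.45$ requires $h\approx6.3\,\Gamma$. These numbers omit the corrections of order $h/E_0$.

## VI. OTHER MATERIALS AND OTHER DISORDER

For Gaussian disorder with an isotropic correlator $W(q)$, Secs. III and IV apply with $t\to u$ and $n|u|^2\to W$. Each impurity is visited exactly twice, and $G$ contains the self consistent Born self energy. The scattering probability is even in the scattering angle $\vartheta$, so the last term of Eq. (1) is absent.

Provided $W(k_0)>0$, the first two terms hold with

$$
\Gamma=\frac{\pi\nu W(k_0)}2,\qquad
x=\frac v\alpha\,\frac{W(k_0)}{2\big\langle W(2k_0\sin\frac\vartheta2)\sin^2\vartheta\big\rangle_\vartheta}.\tag{27}
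$$

For $\Gamma\ll|h|$ the plateau is therefore half quantized for any such correlator and any $\xi(k)$ and $f(k)$ allowed in Sec. II. At its center,

$$
|\sigma_{xy}|=\frac12-\frac{x(2-x)\Gamma}{\pi|h|}+O(\Gamma^3/|h|^3).\tag{28}
$$

Outside the gap $\sigma_{xy}\to-(1-x)^2h/2|\mu|$. The Berry curvature result is multiplied by $(1-x)^2$, however small $\Gamma$ may be.

Our analysis requires a linear crossing at $k=0$. It does not cover the purely cubic zincblende coupling of Ref. [2], nor the range $h\sim E_0$ treated for weak white noise in Ref. [6].

## VII. EFFECT OF MAGNETIC FIELD

A paramagnet needs a field $B$ to maintain $h$. The cone then has Landau levels at $\pm\sqrt{h^2+N\omega^2}$, with $\omega^2=2\alpha^2|eB|$. The ordinary Hall conductivity has magnitude $|eB|l^2/2=x^2\omega^2/4\Gamma^2$. For $x\sim1$ the cone is thus quantized at about the field where the ordinary effect reaches one conductance quantum.

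We take $\omega/\Gamma$ fixed and calculate the anomalous part $\sigma^{\rm AH}=\frac12[\sigma_{xy}(h,B)-\sigma_{xy}(-h,B)]$. The error estimates in this section hold order by order in $B$.

The magnetic phases in a diagram combine into the flux through the fermion loop, which is quadratic in the displacements along it. Each power of $B$, in this phase or in the gauge invariant part of $G$, brings two momentum derivatives. Each derivative costs at most $1/\eta$, and $B=O(\varepsilon^2)$. The bounds of Sec. III, including Eq. (13), therefore hold at every order, and crossed diagrams drop out of $\sigma^{\rm AH}$.

On the outer circle $\omega_c\tau=O(\varepsilon)$, and the field multiplies each rung by $(1\mp i\omega_c\tau)^{-1}$. This produces the ordinary Hall effect, whose dependence on $h$ is $\lesssim\varepsilon$. Only the three integrals over the cone remain to be changed into Landau level sums. Such sums for an isolated cone were studied in Ref. [15].

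Let $r_N=(w+N\omega^2)^{-1}$ and $\zeta=w/\omega^2$, and choose the sign of $B$ so that the zeroth level has spin up. The other sign gives the same $\sigma^{\rm AH}$ by reflection. In orbital level $N\ge0$, of degeneracy $\omega^2/4\pi\alpha^2$ per unit area,

$$
G_{\uparrow\uparrow}=-(z+h)r_N,\qquad G_{\downarrow\downarrow}=-(z-h)r_{N+1}.\tag{29}
$$

The part of the bracket in Eq. (15) odd in $h$ is $2hr_Nr_{N+1}$. Since $\sum_Nr_Nr_{N+1}=1/\omega^2w$, the Fermi sea term is unchanged.

The odd part of $\frac12(G_{\uparrow\uparrow}-G_{\downarrow\downarrow})$ is $-\frac h2(r_N+r_{N+1})$. Its sum replaces $L$ by

$$
L_B=\tfrac12\big[\psi(\zeta)+\psi(\zeta+1)\big]+\ln(\omega^2/E_0^2).\tag{30}
$$

The Dirac rung contributes $4(\alpha-\Gamma l)^2\,{\rm Tr}\,G_{\uparrow\uparrow}G^*_{\downarrow\downarrow}=(1-x)^2(z+h)(z^*-h)Q/\pi$ to $\Pi$, where

$$
Q=\omega^2\sum_Nr_Nr_{N+1}^*=\frac{\psi(\zeta^*+1)-\psi(\zeta)}{w^*-w+\omega^2}.\tag{31}
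$$

The part of $(z+h)(z^*-h)$ odd in $h$ is $-2ih\Gamma$. Collecting the three terms,

$$
\sigma^{\rm AH}=-\frac{\theta_++\theta_-}{2\pi}-(1-x)^2\,\frac{h\Gamma}{\pi}\,{\rm Re}\,Q-\frac h\Gamma\Big[c+\frac{x^2}{\pi}\sin\Delta\;{\rm Im}\big(e^{i\Delta}L_B\big)\Big].\tag{32}
$$

This reduces to Eq. (1) as $B\to0$. For a wurtzite well with white noise disorder only the first term survives. At fixed $h$ and $\mu$ the anomalous conductivity is then independent of $B$, even when the cone is Landau quantized and the ordinary Hall conductivity is the larger of the two.
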